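\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title{The topological factors of self-affine tiling systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every topological factor of a non periodic self-affine tiling system of $\RR^d$ is an extension, by a compact connected abelian group, of one of finitely many self-affine tiling systems of quotients of $\RR^d$. It follows that two self-similar tiling systems with multiplicatively independent stretching factors have only equicontinuous common factors.
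\end{abstract}

\maketitle

\section{Introduction}

A self-similar tiling determines a minimal action of $\RR^d$, and one would like to know which other dynamical systems it can encode, that is, what its topological factors are. Two kinds of factors are familiar: other tiling systems, and rotations on tori or solenoids. Cortez and Durand \cite{CD} proved that a non periodic factor of the first kind determines the stretching factor up to a rational power. Holton, Radin and Sadun \cite{HRS} had obtained such a result for conjugacies of actions by Euclidean motions. The proof in \cite{CD} compares frequencies of patches, so it gives no information on a factor that has no patches, such as an action on a manifold. Moreover, for $d\geq2$ there are factors of neither kind: the product of two Fibonacci tiling systems factors onto the product of a Fibonacci system and a torus. Our main result gives the structure of an arbitrary factor, for an arbitrary expansion map.

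\begin{theo}\label{main}
Let $\Omega$ be the tiling system of a non periodic self-affine tiling of $\RR^d$ with expansion $M$, given by a primitive substitution and satisfying the finite pattern condition. Let $Z$ be any topological factor of $\Omega$, and let $E$ be the set of vectors $v$ such that the flow $(t,z)\mapsto z+tv$ on $Z$ is equicontinuous.
\begin{enumerate}
\item $E$ is a linear subspace, invariant under a power of $M$. The uniform closure $G$ of the action of $E$ on $Z$ is a compact connected abelian group, and it acts freely.
\item The action of $\RR^d/E$ on $Z/G$ is conjugate to the tiling system of a non periodic self-affine tiling of $\RR^d/E$, whose expansion is induced by a power of $M$. (For $E=\RR^d$ this is a single point.)
\item As $Z$ ranges over all factors of $\Omega$, only finitely many subspaces $E$ and finitely many quotients $\Omega\to Z/G$ occur.
\end{enumerate}
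\end{theo}

This allows us to remove every assumption on the common factor from the theorem of Cortez and Durand.

\begin{theo}\label{cobham}
Let $\Omega_1$ and $\Omega_2$ be as in Theorem \ref{main} and self-similar, with multiplicatively independent stretching factors $\lambda_1$ and $\lambda_2$. Then every common topological factor of $\Omega_1$ and $\Omega_2$ is equicontinuous.
\end{theo}

Equicontinuous common factors do occur: substitutions of constant lengths $6$ and $12$ share a solenoid. Theorem \ref{main} also restricts which systems can be coded by a substitution at all.

\begin{theo}\label{consequences}
Let $\Omega$ be as in Theorem \ref{main}.
\begin{enumerate}
\item Every locally connected factor of $\Omega$ is equicontinuous. In particular, a factor which is a manifold is a torus with a linear action.
\item If $\Omega$ is self-similar and weakly mixing, then it has only finitely many topological factors. Each of them is conjugate to a self-similar tiling system of a quotient of $\RR^d$.
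\end{enumerate}
\end{theo}

The second statement is false for self-affine tilings. In Section \ref{example} we construct a weakly mixing self-affine tiling of the plane with a factor whose group $G$ is a solenoid. So the group in Theorem \ref{main} need not come from eigenvalues.

The question of multiplicative independence goes back to Cobham \cite{Co} and, in higher dimension, to Semenov \cite{Se}. The structure of factors has been studied under the assumption that they are Cantor systems or tiling systems. A Cantor factor of a primitive substitution subshift is a substitution subshift or an odometer \cite{DHS}, and a linearly recurrent subshift has finitely many non periodic subshift factors \cite{Du}. Cortez, Durand and Petite \cite{CDP} extended the latter result to Delone factors of linearly repetitive Delone systems. Self-affine tilings need not be linearly repetitive. For constant-shape substitutions, Cabezas \cite{Ca} showed that the aperiodic symbolic factors are again substitutive. Many examples are worked out in \cite{BGG}.

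\medskip

Section \ref{definitions} fixes notation and collects some facts on substitution tilings. In Section \ref{almost} we study the almost periods of a factor, which are the translations that move every point by a small amount. They play the role that frequencies play in \cite{CD}. After rescaling by powers of $M$, they accumulate on a subspace $E$. We show that, seen at these scales, the factor is a tiling of $\RR^d/E$. The main difficulty is that almost periods at a sparse sequence of scales do not by themselves give equicontinuity along $E$. We obtain it by averaging the offsets between two tilings in the module generated by the control points. Section \ref{proofmain} contains the proof of Theorem \ref{main}, and Section \ref{applications} the remaining proofs and the example.

\section{Definitions and background}\label{definitions}

We write $V=\RR^d$, and $B_r$ for the closed Euclidean ball of radius $r$ about the origin. Quotients of $V$ carry the quotient norm. Our conventions on tilings are those of \cite{So4}. In particular a tile is a labelled compact set equal to the closure of its interior, and it need not be connected.

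For a tiling $x$ and $v\in V$, we denote by $x+v$ the tiling $x$ moved by $-v$. Two tilings \emph{agree on} a set $K$ if they have the same tiles meeting $K$. The \emph{finite pattern condition} (FPC) asks that, up to translation, there be finitely many patches of any bounded diameter. Tilings $x_n$ converge to $x$ if there are $a_n\to0$ and $r_n\to\infty$ such that $x_n+a_n$ agrees with $x$ on $B_{r_n}$.

\subsection{Tiling systems and their factors}
Let $\Omega$ be a minimal tiling system with the FPC. A \emph{factor} is a continuous equivariant surjection $\pi:\Omega\to Z$, where $(Z,\rho)$ is a compact metric space with a continuous action $(z,v)\mapsto z+v$ of $V$. We identify two factors when they have the same \emph{relation} $\{(x,y):\pi x=\pi y\}$. For $t\in V$ put
$$\|t\|=\sup_{z\in Z}\rho(z+t,z).$$
This function is continuous, symmetric and subadditive.

Let $E$ be a subspace of $V$. We call $\pi$ a \emph{tiling factor over $E$} if $Z$ is a tiling system of $V/E$ with the FPC, on which $V/E$ acts freely, and $V$ acts through $V/E$. The one-point factor is the tiling factor over $V$.

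\begin{lemma}\label{expansive}
Let $Z$ be a tiling factor over $E$. For every $\eta>0$ there is $\varepsilon>0$ with the following properties.
\begin{enumerate}
\item If $K\subseteq V/E$ is convex and $\rho(z+p,z'+p)<\varepsilon$ for all $p\in K$, then $z$ agrees with $z'+u$ on $K$ for some $|u|<\eta$.
\item If $\|t\|<\varepsilon$, then $\dist(t,E)<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the argument of \cite[Lemma 2]{CD}. If $\varepsilon$ is small, then for each $p\in K$ there is a short vector $u_p$ such that $z$ agrees with $z'+u_p$ on $p+B_1$. A tiling shares no tile with its translate by a sufficiently short non-zero vector. So $u_p$ is locally constant, hence constant. For (2), take $K=V/E$ and $z'=z+t$, and use freeness.
\end{proof}

The next lemma is a variant of an argument from \cite{Du,CDP}.

\begin{lemma}\label{chain}
Let $R$ be a closed invariant equivalence relation on $\Omega$, and let $\pi$ be a tiling factor over $E$. Suppose there is $C$ such that every $(x,y)\in R$ satisfies $\pi x=\pi y+v$ for some $|v|\leq C$. Then $\pi x=\pi y$ for all $(x,y)\in R$.
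\end{lemma}

\begin{proof}
Fix a vector $v$ which occurs. The pairs in $R$ with $\pi x=\pi y+v$ form a non-empty closed invariant set, which projects onto $\Omega$ by minimality. Chaining such pairs, we find for each $k$ a pair $(x_0,x_k)\in R$ with $\pi x_0=\pi x_k+kv$. By freeness $\dist(kv,E)\leq C$ for all $k$, so $v\in E$.
\end{proof}

\subsection{Substitution tiling systems}
From now on $\Omega$ is as in Theorem \ref{main}, and $S:\Omega\to\Omega$ is the substitution map. We choose the Euclidean norm so that $|Mv|\geq\lambda|v|$ for some $\lambda>1$. In the self-similar case equality holds, and $\lambda$ is the \emph{stretching factor}. We have $S(x+v)=Sx+Mv$, and if $x,y$ agree on $K$ then $Sx,Sy$ agree on $MK$.

We use the following results of Solomyak.
\begin{itemize}
\item[(S1)] $\Omega$ is minimal and has a unique invariant probability measure $\mu$, and $S$ is a homeomorphism \cite{So1,So2,So4}. Consequently $S$ preserves $\mu$.
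\item[(S2)] A repetitive tiling $z$ with the FPC which is locally derivable from its image under an expansive linear map $A$ is mutually locally derivable with a self-affine tiling whose expansion is a power of $A$ \cite{So3}.
\item[(S3)] Call $w$ a \emph{return vector} if $x$ and $x+w$ share a tile for some $x\in\Omega$. A linear form $\xi$ on $V$ is an eigenvalue of $\Omega$ if and only if $\xi(M^nw)\to0$ modulo $1$ for every return vector $w$. Measurable and continuous eigenvalues coincide \cite{So4}.
\end{itemize}

Let $D$ be the largest diameter of a tile. By repetitivity we can fix $r_0\geq D$ such that
\begin{equation}\label{rep}
\text{for all $x,y\in\Omega$ there is $|p|\leq r_0$ such that $y$ agrees with $x+p$ on $B_2$.}
\end{equation}

\subsection{Control points and offsets}
Following Thurston and Kenyon \cite{Th,Ke}, we mark a \emph{control point} in each tile, in the same position in equivalent tiles, so that the set $\C(x)$ of control points of $x$ satisfies $M\C(x)\subseteq\C(Sx)$. (Select one tile in the image of each prototile and iterate. After rescaling, the selected tiles shrink to a point.) Let $L\subset V$ be the group generated by the differences of control points of a tiling of $\Omega$. By the FPC, only finitely many such differences lie in any ball, and $L$ is finitely generated. Also $ML\subseteq L$.

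Let $c(x)$ be the point of $\C(x)$ nearest to the origin, ties being broken lexicographically. It lies in $B_D$, and $c(x)=c(y)$ if $x$ and $y$ agree on $B_D$. Define the \emph{offset} of a pair, and a cocycle $F$ with values in $L$, by
$$\delta(x,y)=c(x)-c(y),\qquad F(x,v)=v-\delta(x,x+v).$$
Thus $F(x,v)$ joins the control point of $x$ nearest to $0$ to the one nearest to $v$. It takes finitely many values when $v$ is bounded, and
\begin{equation}\label{step}
\delta(x+p,y+p)-\delta(x,y)=F(x,p)-F(y,p).
\end{equation}

Cut $B_D$ into finitely many cells of diameter at most $1/8$. We say that $x$ and $x'$ have the same \emph{type} if $c(x)$ and $c(x')$ lie in the same cell, and $x+c(x)$ agrees with $x'+c(x')$ on $B_{r_0+4+D}$. In that case $x'+c(x')-c(x)$ agrees with $x$ on $B_{r_0+4}$. There are finitely many types. The type of a pair is the pair of its types. The following is immediate, with $u=c(x')-c(x)$.

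\begin{lemma}\label{types}
Let $(x,y)$ and $(x',y')$ have the same type, and put $v=\delta(x',y')-\delta(x,y)$. Then $|v|\leq1/4$, and there is $|u|\leq1/8$ such that, on $B_{r_0+3}$, the tiling $x'+u$ agrees with $x$ and the tiling $y'+u$ agrees with $y+v$.
\end{lemma}

The group $L$ is a lattice in the vector space $L\otimes\RR$, whose dimension may exceed $d$. We write $[\gamma]$ for the element $\gamma\in L$ seen in this space. The map $M$ acts on $L\otimes\RR$. Let $\sigma$ be the spectral projection associated with its eigenvalues of modulus less than $1$.

\begin{lemma}\label{slope}
The map $s(v)=\int[F(x,v)]\,d\mu(x)$ from $V$ to $L\otimes\RR$ is linear and commutes with $M$. Moreover $\sigma[F(x,v)]$ is bounded on $\Omega\times V$, and $\sigma s=0$.
\end{lemma}

\begin{proof}
Since $F$ is a cocycle, $s$ is additive. It is locally bounded, hence linear. The vector $b(x)=c(Sx)-Mc(x)$ is a bounded difference of control points of $Sx$, so it takes finitely many values, all in $L$. We have
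$$F(Sx,Mv)=MF(x,v)+b(x+v)-b(x).$$
Integration gives $sM=Ms$. Every $(x,v)$ equals $(S^nx',M^nv')$ for some $n\geq0$, $x'\in\Omega$ and $|v'|\leq1$. Iterating the identity therefore bounds $\sigma[F]$ by a convergent series. Finally $\sigma s$ is linear and bounded, so it vanishes.
\end{proof}

\section{Almost periods}\label{almost}

Let $\pi:\Omega\to Z$ be a factor. We look at it on larger and larger scales by means of the surjections $\pi_n=\pi\circ S^n$, which satisfy $\pi_n(x+v)=\pi_nx+M^nv$. For $K\subseteq V$ define the pseudo-metric
$$\rho_n^K(x,y)=\sup_{p\in K}\rho\big(\pi_n(x+p),\pi_n(y+p)\big),$$
and write $\rho_n^r$ when $K=B_r$. Let $\omega(r)$ be the supremum of $\rho(\pi x,\pi y)$ over the pairs that agree on $B_r$. It tends to $0$ as $r\to\infty$. If $x$ and $y$ agree on $K+B_a$, then
\begin{equation}\label{agree}
\rho_n^K(x,y)\leq\omega(\lambda^na).
\end{equation}
We put $\omega_n=\omega(\lambda^n)$.

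\subsection{Local almost periods are global}
The following lemma is an approximate form of the repulsion property of occurrences of a patch (see \cite{So2}). It makes sense in any factor.

\begin{lemma}\label{global}
\begin{enumerate}
\item For every $r$ there is $r'$ such that
$$\|M^nv\|\leq\rho_n^{r'}(x,x+v)+2\omega_n$$
for all $x\in\Omega$, $|v|\leq r$ and $n\geq0$. For $r=1$ one can take $r'=r_0$.
\item If $(x,y)$ and $(x',y')$ have the same type and $v=\delta(x',y')-\delta(x,y)$, then
$$\|M^nv\|\leq\rho_n^{r_0+1}(x,y)+\rho_n^{r_0+1}(x',y')+4\omega_n.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r'$ so that any $y\in\Omega$ agrees on $B_{r+1}$ with $x+p$ for some $|p|\leq r'$, whatever $x$ is. By \eqref{agree}, the points $\pi_ny$ and $\pi_n(y+v)$ are within $\omega_n$ of $\pi_n(x+p)$ and $\pi_n(x+p+v)$ respectively. Since $\pi_n$ is onto, this proves (1). For (2), apply (1) to $y$, and bound $\rho_n^{r_0}(y,y+v)$ along the chain $y,\ x,\ x'+u,\ y'+u,\ y+v$ given by Lemma \ref{types}.
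\end{proof}

\subsection{Tiling factors}
We first adapt the counting argument of \cite{Du,CDP} to self-affine tilings, and to tilings of quotient spaces.

\begin{prop}\label{finite}
The system $\Omega$ has finitely many tiling factors, over all subspaces together. There is $q\geq1$ such that, for each tiling factor over $E$ with relation $R$, we have $(S\times S)^qR=R$ and $M^qE=E$.
\end{prop}

\begin{proof}
For a relation $R$ write $R_n=(S\times S)^{-n}R$. Consider two tiling factors $\pi$ and $\pi'$, and mark with a prime the objects attached to $\pi'$. We claim that, for all large $n$, if every type of pair that occurs in $R_n$ also occurs in $R'_n$, then $R\subseteq R'$.

Let $(x,y)\in R_n$ and $p\in V$. The pair $(x+p,y+p)$ has the type of a pair in $R'_n$. By Lemma \ref{types} and \eqref{agree}, there is $|v_p|\leq1/4$ with
$$(\rho')_n^{r_0+2}(x+p,y+p+v_p)\leq2\omega'_n.$$
For large $n$, Lemma \ref{expansive} lets us modify $v_p$, keeping $|v_p|\leq1/2$, so that $\pi'_nx$ and $\pi'_n(y+v_p)$ agree on the image of $M^n(p+B_{r_0+2})$ in $V/E'$.

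Suppose $|p-\tilde p|\leq1$. Then $\pi'_n(y+v_p)$ and $\pi'_n(y+v_{\tilde p})$ agree on the image of $M^n(p+B_{r_0+1})$. By Lemma \ref{global}(1), the vector $t=M^n(v_{\tilde p}-v_p)$ has $\|t\|'$ small, uniformly as $n\to\infty$. By Lemma \ref{expansive}(2), $t$ is short modulo $E'$. It is also the translation between two tilings which share a tile, so $t\in E'$. Hence $M^nv_p$ is constant modulo $E'$, and $\pi'_nx=\pi'_ny+M^nv_0$. Lemma \ref{chain}, applied to $R$ and $\pi'$, now gives $R\subseteq R'$, as claimed.

Given finitely many distinct tiling factors, choose $n$ large enough for all of them. By the claim, their relations $R_n$ contain distinct sets of types. This bounds the number of tiling factors.

If $\pi$ is a tiling factor over $E$, then $x\mapsto M^{-1}\pi(Sx)$ is a tiling factor over $M^{-1}E$, with relation $R_1$. So $R\mapsto R_1$ is an injective map of a finite set into itself, and one of its powers is the identity. The relation $R$ determines $E$, which gives the last assertion.
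\end{proof}

From now on we replace $S$ and $M$ by their $q$-th powers. Thus $S$ preserves the relation of every tiling factor, and $M$ preserves its subspace.

\subsection{Almost periods at large scales}
We return to an arbitrary factor $\pi$. For a non-principal ultrafilter $\U$ on $\NN$, let $P_\U$ be the set of $v\in V$ for which there is a sequence $(v_n)$ with
$$\lim_\U v_n=v\qquad\text{and}\qquad\lim_\U\|M^nv_n\|=0.$$
It is a subgroup of $V$.

\begin{lemma}\label{ultra}
There is $\U$ such that $P_\U$ is a linear subspace.
\end{lemma}

\begin{proof}
Choose $\U_0$ so that the linear span $W$ of $P_{\U_0}$ has the largest possible dimension. The group $P_{\U_0}$ is $C$-dense in $W$ for some $C$, so $M^{-k}P_{\U_0}$ is $C\lambda^{-k}$-dense in $M^{-k}W$. Along some sequence of integers $k\to\infty$, the spaces $M^{-k}W$ converge to a subspace $E$ of the same dimension.

For these $k$ there are finite sets $P_k\subseteq P_{\U_0}$ and numbers $\varepsilon_k\to0$ such that each point of $E\cap B_1$ is within $\varepsilon_k$ of $M^{-k}P_k$. There are arbitrarily large $n$ for which each point of $P_k$ is within distance $1$ of some $v'$ with $\|M^nv'\|<1/k$. Setting $n_k=n+k$, we obtain an increasing sequence such that each point of $E\cap B_1$ is within $\varepsilon_k+\lambda^{-k}$ of some $v$ with $\|M^{n_k}v\|<1/k$.

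If $\U$ contains the set of the $n_k$, then $P_\U$ contains $E\cap B_1$, hence $E$. By maximality $P_\U=E$.
\end{proof}

We fix such an ultrafilter and put $E=P_\U$. In Section \ref{proofmain} we will see that this is the subspace of Theorem \ref{main}. Until the end of that section, \emph{limits in $n$ are taken along $\U$}, and ``for almost all $n$'' means for all $n$ in a set that belongs to $\U$.

For $0<r\leq\infty$, write $x\approx_ry$ if there is a sequence $v_n\to0$ such that
$$\rho_n^{r'}(x,y+v_n)\to0\quad\text{for every }r'<r.$$
This is an equivalence relation. (Related quotients, defined by asymptotic behaviour under the substitution, were used by Barge \cite{Ba} for Pisot tilings of the line.) Let $R^*$ be the relation $\approx_\infty$. By \eqref{agree} and the definition of convergence in $\Omega$, if $(x_n,y_n)\to(x,y)$ then
\begin{equation}\label{moving}
(x,y)\in R^*\iff\text{there is $v_n\to0$ with }\rho_n^r(x_n,y_n+v_n)\to0\text{ for all }r.
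\end{equation}

\begin{prop}\label{blowdown}
$R^*$ is the relation of a tiling factor $\pi^*:\Omega\to Z^*$ over $E$. In particular $ME=E$ and $(S\times S)R^*=R^*$. The system $Z^*$ is conjugate to a self-affine tiling system whose expansion is induced by a power of $M$. Moreover, for every $x$, the image of $\C(x)$ in $V/E$ is locally finite.
\end{prop}

\begin{proof}
We start with three properties of the relations $\approx_r$.

(a) If $x$ and $y$ agree on $B_r$, then $x\approx_ry$. This follows from \eqref{agree}.

(b) We have $x\approx_\infty x+e$ for all $e\in E$, by the definition of $E$. Conversely, Lemma \ref{global}(1) shows that $v\in E$ if $x\approx_\infty x+v$, and also if $x\approx_rx+v$ with $r>r_0$ and $|v|<1$.

(c) If $x+p\approx_{r_0+2}y+p$ for all $p\in V$, then $x\approx_\infty y$. Indeed, let $v_n(p)$ be a sequence that works at $p$. When $|p-\tilde p|\leq1$, we have
$$\rho_n^{r_0}\big(y+p+v_n(p),\,y+p+v_n(\tilde p)\big)\to0,$$
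so $\|M^n(v_n(p)-v_n(\tilde p))\|\to0$ by Lemma \ref{global}(1). By subadditivity this holds for all $p$ and $\tilde p$. Therefore the single sequence $v_n(0)$ works at every $p$.

Put $r=r_0+2+D$. By the FPC there are $x_1,\dots,x_k\in\Omega$ such that every tiling with a control point at the origin agrees with some $x_i$ on $B_r$. Define
$$\Lambda_i(x)=\{p\in V:\ x+p\approx_rx_i\},\qquad1\leq i\leq k.$$
By (b), $\Lambda_i(x)$ is invariant under $E$, and distinct points of its image in $V/E$ are at distance at least $1$. By (a), the union of the $\Lambda_i(x)$ contains $\C(x)$, and whether $p\in\Lambda_i(x)$ depends only on the tiles of $x+p$ that meet $B_r$.

Let $\pi^*x$ be the labelled point set $(\Lambda_i(x)/E)_i$ in $V/E$. Its restriction to $B_a$ is determined by the tiles of $x$ that meet $B_{a+r}$. So $\pi^*$ is continuous and equivariant, and on each ball $\pi^*(x+c(x))$ takes only finitely many values. Hence the $\pi^*x$ are labelled Delone sets with the FPC, which we identify with their labelled Voronoi tilings. This also proves the last assertion.

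If $x\approx_\infty y$, then $\pi^*x=\pi^*y$. Conversely, if $\pi^*x=\pi^*y$, then $x+c\approx_ry+c$ for all $c\in\C(x)$. Every point of $V$ is within $D$ of $\C(x)$, so (c) gives $x\approx_\infty y$. By (b), $V/E$ acts freely on $Z^*=\pi^*\Omega$. Thus $\pi^*$ is a tiling factor over $E$ with relation $R^*$. By Proposition \ref{finite}, $ME=E$ and $S$ induces a homeomorphism $\Phi$ of $Z^*$.

Consider the sets $z=\pi^*x$ that have a point at the origin. For these, $-c(x)$ gives a point of $\pi^*(x+c(x))$, so $c(x)$ takes finitely many values modulo $E$. So does $c(Sx)=Mc(x)+b(x)$, where $b$ is as in the proof of Lemma \ref{slope}. Therefore the restriction of $\Phi z=\pi^*(Sx)$ to any given ball takes finitely many values. By uniform continuity of $\Phi$, it is determined by the restriction of $z$ to a sufficiently large ball. It follows that $\Phi z$ is locally derivable from $Mz$ for every $z\in Z^*$. We conclude by applying (S2) to the image of a fixed point of $S$.
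\end{proof}

\subsection{Equicontinuity along $E$}
Consider the closed invariant relation and the closed subgroup
\begin{align*}
R^\flat&=\{(x,y):\ \pi S^kx=\pi S^ky\text{ for all }k\in\ZZ\},\\
N&=\{v\in V:\ \|M^kv\|=0\text{ for all }k\in\ZZ\}.
\end{align*}
We have $MN=N$. For $v\in N$, the vectors $M^{-k}v$ tend to $0$ and so eventually lie in the identity component of $N$. Thus $N$ is a subspace. Put
$$\Delta=\{c-c':\ (x,y)\in R^\flat,\ c\in\C(x)\cap B_D,\ c'\in\C(y)\cap B_D\}.$$
Then $0\in\Delta$, and
\begin{equation}\label{limitoffset}
\lim(x_n,y_n)\in R^\flat\quad\text{implies}\quad\lim\delta(x_n,y_n)\in\Delta.
\end{equation}

\begin{lemma}\label{Delta}
The image of $\Delta$ in $V/N$ is finite.
\end{lemma}

\begin{proof}
By the FPC it is enough to show that $\delta$ takes finitely many values modulo $N$ on $R^\flat$. Otherwise there is a sequence of pairs in $R^\flat$, all of the same type, whose offsets converge and are distinct modulo $N$. The differences $v_i$ of consecutive offsets tend to $0$ and are not in $N$. By Lemma \ref{global}(2),
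$$\|M^mv_i\|\leq4\omega_m\qquad\text{for all $i$ and all $m\geq0$.}$$
After passing to a subsequence, there are $m_i\to\infty$ such that $M^{m_i}v_i$ converges modulo $N$ to a vector $w\notin N$. The function $\|\cdot\|$ is well defined and continuous on $V/N$. Hence $\|M^kw\|=\lim_i\|M^{m_i+k}v_i\|=0$ for every $k\in\ZZ$. So $w\in N$, a contradiction.
\end{proof}

\begin{prop}\label{equi}
The action of $E$ on $Z$ is equicontinuous.
\end{prop}

\begin{proof}
Call a pair \emph{admissible} if it has the form $(x_0+e,y_0+e)$, where $e\in E$ and $x_0,y_0$ agree on $B_{r_0+4}$. The point is to show that admissible pairs have only finitely many offsets modulo $N$.

\medskip
\emph{Step 1. Every admissible pair $(x,y)$ has the following properties.}
\begin{itemize}
\item[(i)] $\delta(x,y)\in L$, and $\sigma[\delta(x,y)]$ is bounded independently of the pair.
\item[(ii)] $\rho_{n+k}^{r_0+1}(x,y)\to0$ for each $k\in\ZZ$.
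\item[(iii)] For almost all $n$, we have $\delta(S^n(x+p),S^n(y+p))\in\Delta+N$ whenever $|p|\leq r_0+1$.
\end{itemize}
Write $(x,y)=(x_0+e,y_0+e)$. Since $\delta(x_0,y_0)=0$, property (i) follows from \eqref{step} and Lemma \ref{slope}.

Let $e'\in E$ and $k\in\ZZ$. As $M^ke'\in E=P_\U$, there are $v_n\to e'$ with $\|M^{n+k}v_n\|\to0$. For almost all $n$ we have $|v_n-e'|\leq1$, and then
$$\rho_{n+k}^{e'+B_{r_0+2}}(x_0,y_0)\leq\rho_{n+k}^{r_0+3}(x_0,y_0)+2\|M^{n+k}v_n\|\longrightarrow0.$$
The convex set $K=[0,e]+B_{r_0+1}$ is covered by finitely many of the balls $e'+B_{r_0+2}$. So $\rho_{n+k}^K(x_0,y_0)\to0$ for each $k$, which gives (ii).

It also follows that, for any choice of $p_n\in K$, the pairs $(S^n(x_0+p_n),S^n(y_0+p_n))$ converge to a point of $R^\flat$. By \eqref{limitoffset} we can write, in $V/N$,
$$\delta\big(S^n(x_0+p),S^n(y_0+p)\big)=d_n(p)+\eta_n(p),\qquad p\in K,$$
where $d_n(p)$ is a nearest point of the finite image of $\Delta$, and $\sup_K|\eta_n|\to0$. If $|M^n(p-\tilde p)|\leq1$, then \eqref{step} shows that $\eta_n(p)-\eta_n(\tilde p)$ belongs to a fixed finite set. For almost all $n$ all these differences must vanish, so $\eta_n$ is constant on $K$. At $p=0$ the offset is zero, so $\eta_n=0$. This proves (iii).

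\medskip
\emph{Step 2. Let $(x,y)$ and $(x',y')$ be admissible pairs of the same type, and put $\gamma=\delta(x',y')-\delta(x,y)\in L$. Then, for each integer $m\geq1$ and almost all $n$,}
\begin{equation}\label{multiples}
\delta(w,w+mM^n\gamma)\in\Delta+N\qquad\text{for all }w\in\Omega.
\end{equation}
Let $u$ be as in Lemma \ref{types}, and suppose $\lambda^n\geq D$. For $|p|\leq r_0$,
\begin{multline*}
\delta\big(S^n(y+p),S^n(y+p+\gamma)\big)\\
=\delta\big(S^n(x'+u+p),S^n(y'+u+p)\big)-\delta\big(S^n(x+p),S^n(y+p)\big).
\end{multline*}
By (iii), for almost all $n$ this lies in $\Delta-\Delta+N$ for all such $p$. By \eqref{rep}, every tiling $S^{-n}w$ agrees on $B_2$ with one of the $y+p$. Hence $\delta(w,w+M^n\gamma)\in\Delta-\Delta+N$ for all $w\in\Omega$. Adding $m$ such terms shows that, for almost all $n$, the offsets in \eqref{multiples} lie modulo $N$ in a finite set which does not depend on $n$.

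On the other hand, (ii) and Lemma \ref{global}(2) give $\|mM^{n+k}\gamma\|\to0$ for each $k\in\ZZ$. So, for any choice of $w_n\in\Omega$, the pairs $(w_n,w_n+mM^n\gamma)$ converge to a point of $R^\flat$, and their offsets converge to a point of $\Delta$. A sequence in a finite set equals its limit for almost all $n$. Choosing $w_n$ to violate \eqref{multiples} whenever this is possible, we obtain the assertion.

\medskip
\emph{Step 3. The vectors $\gamma$ of Step 2 take finitely many values modulo $N$.}

Let $\bar L=L/(L\cap N)$. It is a subgroup of $V/N$ and a lattice in $\bar L\otimes\RR$. The projection $Q:L\otimes\RR\to\bar L\otimes\RR$ commutes with $M$. For $t\in L$, the definition of $s$ gives
$$\int[\delta(w,w+t)]\,d\mu(w)=[t]-s(t).$$
Let $H\subset\bar L\otimes\RR$ be the convex hull of the finitely many elements of $\bar L$ that lie in the image of $\Delta$. Integrating \eqref{multiples}, we find that
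$$mM^nQ\big([\gamma]-s(\gamma)\big)\in H\qquad\text{for almost all }n.$$
The compact set $H$ does not depend on $m$, so $M^nQ([\gamma]-s(\gamma))\to0$. A vector whose forward iterates under a linear map accumulate at $0$ lies in the contracting subspace of that map. Since $\sigma s=0$, it follows that
$$Q[\gamma]=Qs(\gamma)+Q\sigma[\gamma].$$
The first term on the right is bounded because $|\gamma|\leq1/4$, and the second is bounded by (i). So $Q[\gamma]$ lies in a fixed bounded subset of the lattice $\bar L$.

\medskip
\emph{Step 4. Conclusion.}
By Step 3 there is a finite set of admissible pairs such that every admissible pair $(x,y)$ has the same type, and the same offset modulo $N$, as a pair $(x',y')$ of this set. Translation by $N$ does not change $\pi_n$, so Lemma \ref{types} gives
$$\rho(\pi_nx,\pi_ny)\leq\rho_n^1(x',y')+2\omega_n.$$
Let $\varepsilon>0$. By (ii) we can fix $n$ such that $\rho(\pi_nx,\pi_ny)<\varepsilon$ for all admissible pairs. Put
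$$\rho_E(z,z')=\sup_{e\in E}\rho(z+e,z'+e).$$
As $M^nE=E$, we have $\rho_E(\pi_nx_0,\pi_ny_0)\leq\varepsilon$ whenever $x_0$ and $y_0$ agree on $B_{r_0+4}$.

The map $S^{-n}$ is uniformly continuous. So if $x$ and $y$ are close enough, then $S^{-n}x$ agrees with $S^{-n}y+a$ on $B_{r_0+4}$ for some $a$ with $\|M^na\|<\varepsilon$. In that case $\rho_E(\pi x,\pi y)\leq2\varepsilon$. Thus the pseudo-metric $\rho_E\circ(\pi\times\pi)$ is continuous. Since $\pi\times\pi$ is a quotient map, $\rho_E$ is continuous on $Z\times Z$, which means that $E$ acts equicontinuously.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We keep the subspace $E=P_\U$ and the factor $\pi^*$. By Proposition \ref{equi} and the Arzel\`a--Ascoli theorem, the uniform closure $G$ of the action of $E$ on $Z$ is a compact connected abelian group. It commutes with $V$. An element of $G$ that fixes a point fixes its dense orbit, so $G$ acts freely. Let
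$$R^G=\{(x,y):\ \pi x\in G\,\pi y\}$$
be the relation of the factor $Z/G$. We show that $R^G=R^*$.

\medskip
\emph{The inclusion $R^G\subseteq R^*$.} Take any pairs $(x_n,y_n)\in(S\times S)^{-n}R^G$, and write $\pi_nx_n=g_n\pi_ny_n$ with $g_n\in G$. The translations by $E\cap B_n$ become dense in the compact group $G$. So there are $e_n\in E\cap B_n$ with $\sup_z\rho(g_nz,z+e_n)\to0$. Then
$$\rho_n^V(x_n,y_n+M^{-n}e_n)\to0\qquad\text{and}\qquad M^{-n}e_n\to0.$$
By \eqref{moving}, the limit of $(x_n,y_n)$ belongs to $R^*$.

Consequently the distance between $\pi^*x$ and $\pi^*y$ tends to $0$ uniformly for $(x,y)$ in the translation invariant set $(S\times S)^{-n}R^G$. By Lemma \ref{expansive} we can fix $n$ such that every pair in this set satisfies $(x,y+u)\in R^*$ for some $|u|\leq1$. Since $S$ preserves $R^*$, every $(x,y)\in R^G$ satisfies $\pi^*x=\pi^*y+M^nu$ for some $|u|\leq1$. Lemma \ref{chain} gives $R^G\subseteq R^*$. In particular $\pi^*=\varphi\circ\pi$ for a factor map $\varphi:Z\to Z^*$.

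\medskip
\emph{The inclusion $R^*\subseteq R^G$.} Let $(x,y)\in R^*$ and put $(x_n,y_n)=(S^{-n}x,S^{-n}y)$. These pairs belong to the closed set $R^*$, and so does their limit. By \eqref{moving} there are $v_n\to0$ with
\begin{equation}\label{last}
\rho_n^{r_0}(x_n,y_n+v_n)\to0.
\end{equation}
Since $\varphi$ is uniformly continuous, \eqref{last} also holds for the factor $\pi^*$. For that factor we may replace $x_n$ by $y_n$, because $\pi^*x=\pi^*y$. Lemmas \ref{global}(1) and \ref{expansive}(2), applied to $\pi^*$, give $\dist(M^nv_n,E)\to0$. By \eqref{last} again, $\pi x=\lim(\pi y+M^nv_n)$, so $\pi x\in G\,\pi y$.

\medskip
Thus $Z/G$ is conjugate to $Z^*$. By uniform continuity of $\varphi$ and Lemma \ref{expansive}(2), for any sequence $(t_i)$ in $V$,
\begin{equation}\label{near}
\|t_i\|\to0\quad\text{implies}\quad\dist(t_i,E)\to0.
\end{equation}
If the flow along $v$ is equicontinuous on $Z$, then $\|a_iv\|\to0$ for some real numbers $a_i\to\infty$, and \eqref{near} forces $v\in E$. Hence $E$ is the set defined in the statement of the theorem. Proposition \ref{blowdown} completes the proof of (1) and gives (2), and Proposition \ref{finite} gives (3). \qed

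\section{Proofs of Theorems \ref{cobham} and \ref{consequences}}\label{applications}

\subsection{Common factors}
The subspace $E$ and the group $G$ depend only on $Z$. So Theorem \ref{main} essentially reduces Theorem \ref{cobham} to the result of \cite{CD}, applied in $V/E$. Because the tiles in \cite{CD} are topological balls, we finish with a direct argument. It is close to the pigeonhole proof of Cobham's theorem by Krebs \cite{Kr}.

\begin{proof}[Proof of Theorem \ref{cobham}]
Let $\pi^1:\Omega_1\to Z$ and $\pi^2:\Omega_2\to Z$ be factor maps, and suppose $E\neq V$. After taking powers, both expansions $M_1$ and $M_2$ preserve $E$. Below, $r_0$, $c$, $F$, $\rho_m^{r_0}$ and the types refer to $\Omega_2$ and $\pi^2$. Let $A$ be the number of types.

By repetitivity there are $x\in\Omega_1$ and vectors $w_0,\dots,w_A$, distinct modulo $E$, such that all the $x+w_i$ agree on $B_{r_0+1}$. Let $\theta\in(1,2)$. By multiplicative independence there is a sequence of pairs $(n,m)$, with $n,m\to\infty$, along which $\lambda_1^n/\lambda_2^m$ stays in $(1,2)$ and tends to $\theta$.

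For each such pair put $g=M_2^{-m}M_1^n$, and choose $y\in\Omega_2$ with $\pi^2_my=\pi^1_nx$. Then $\pi^2_m(y+gp)=\pi^1_n(x+p)$ for all $p$. As $g^{-1}B_{r_0}\subseteq B_{r_0}$, the tilings $y_i=y+gw_i$ satisfy $\rho_m^{r_0}(y_i,y_j)\to0$ for all $i,j$. Two of them have the same type, and along a subsequence their indices $i\neq j$ are fixed. Put $w=w_j-w_i$ and
$$u=c(y_j)-c(y_i)=F(y_i,gw)-gw.$$
Then $y_j+u$ agrees with $y_i$ on $B_{r_0+4}$, so $\rho_m^{r_0}(y_j,y_j+u)\to0$. By Lemma \ref{global}(1) we get $\|M_2^mu\|\to0$, and \eqref{near} gives $\dist(u,E)\to0$.

Along a further subsequence, $F(y_i,gw)$ is a fixed element $\gamma$ of the countable group $L$ of $\Omega_2$. Since $g$ is a similarity that preserves $E$, we obtain
$$\theta\,\dist(w_j-w_i,E)=\dist(\gamma,E).$$
Only countably many $\theta$ satisfy an equation of this form, whereas $\theta$ was arbitrary. Therefore $E=V$, and $Z$ is equicontinuous.
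\end{proof}

\subsection{Locally connected factors and weak mixing}

\begin{proof}[Proof of Theorem \ref{consequences}]
(1) If $Z$ is locally connected, so is $Z/G$. A minimal non periodic tiling system with the FPC, in positive dimension, is locally the product of a ball and a Cantor set. So $E=V$, and $Z$ is a single orbit of $G$. A compact connected abelian group which is a manifold is a torus.

(2) By Theorem \ref{main} it is enough to show that, when $M$ is a similarity and $G$ is non-trivial, $\Omega$ has a non-zero eigenvalue. Decomposing $C(Z)$ under $G$, we find a non-zero continuous function $f$ and a non-zero linear form $\xi$ on $E$ such that
$$f(z+e)=\exp(2\pi i\,\xi(e))f(z)\qquad\text{for all }e\in E.$$
Let $L'$ be the group of those $\gamma\in L\cap E$ for which $\xi(M^n\gamma)\to0$ modulo $1$. We have $ML'\subseteq L'$.

We claim that the return vectors in $L'$ span $E$. Fix $x\in\Omega$. The vectors $w$ such that $x+w$ agrees with $x$ on $B_{r_0+1}$ form a $C$-dense subset of $V$, for some $C$, contained in $\C(x)-c(x)$. By the last assertion of Proposition \ref{blowdown}, those within distance $C$ of $E$ lie in finitely many cosets of $E$. Their differences within a same coset must span $E$, because finitely many translates of a proper subspace of $E$ cannot come within distance $C$ of every point of $E$.

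Let $w\in L\cap E$ be such a difference. For some $x'$, the tilings $x'$ and $x'+w$ agree on $B_{r_0+1}$. By \eqref{agree},
$$\big|\exp(2\pi i\,\xi(M^nw))-1\big|\cdot\sup_{|p|\leq r_0}|f(\pi_n(x'+p))|\longrightarrow0.$$
The supremum tends to $\max|f|>0$ by minimality. So $w\in L'$, which proves the claim.

The map $M$ is diagonalizable over $\mathbb C$ and is annihilated by an integer polynomial, hence by a squarefree one. So it acts semisimply on $L\otimes\QQ$. Therefore there is a homomorphism $\kappa:L\to L'$ which commutes with $M$ and is multiplication by an integer $k\geq1$ on $L'$. Extend it to a linear map $\kappa:L\otimes\RR\to E$. We will show that
\begin{equation}\label{linear}
\kappa[w]=\kappa s(w)\qquad\text{for every return vector }w.
\end{equation}
Granting this, the linear form $\xi'=\xi\circ\kappa\circ s$ on $V$ satisfies $\xi'(M^nw)=\xi(M^n\kappa[w])\to0$ modulo $1$ for every return vector $w$. By the claim, its restriction to $E$ is $k\xi\neq0$. By (S3) it is a non-zero eigenvalue.

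To prove \eqref{linear}, note first that $[F(\cdot,t)]-s(t)$ has norm $o(|t|)$ in $L^1(\mu)$ as $|t|\to\infty$. Indeed, let $F_r(x,t)$ be the average of $[F(x+u,t)]$ over $u\in B_r$. It is a cocycle, and for fixed $r$ it differs from $[F]$ by a bounded function. By the mean ergodic theorem, $F_r(\cdot,v)\to s(v)$ in $L^1(\mu)$ as $r\to\infty$ for each $v$ in a fixed basis of $V$. It remains to write $t$ as a sum of $O(|t|)$ basis vectors, with signs, and a bounded vector.

Now let $w$ be a return vector. For small $a>0$, the set $U$ of tilings $x$ that agree with $x+w$ on $B_a$ has non-empty interior, hence positive measure. For large $n$ we have $F(x,M^nw)=M^nw$ on $S^nU$, and $\mu(S^nU)=\mu(U)$. It follows that $M^n([w]-s(w))=o(\lambda^n)$. Applying $\kappa$ gives
$$\lambda^n\big|\kappa([w]-s(w))\big|=o(\lambda^n),$$
because $M$ is a similarity of $E$. This is \eqref{linear}.
\end{proof}

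\subsection{A weakly mixing example}\label{example}
Let $\Omega_1$ be the period doubling tiling system of the line, with unit tiles and expansion $2$. It factors onto the dyadic solenoid $\Sigma$. Let $\Omega_2$ be the self-similar tiling system of the line given by the primitive substitution
$$a_\pm\mapsto a_\pm a_\pm b_+b_-,\qquad b_\pm\mapsto a_+a_-.$$
Its stretching factor $\beta=1+\sqrt5$ is not a Pisot number. Give weight $\pm1$ to $a_\pm$ and weight $0$ to $b_\pm$. The substitution doubles weights. Hence the total weight of the tiles of $S^ny$ between $0$ and $\beta^nt$, taken with the sign of $t$ and divided by $2^n$, converges uniformly to a continuous cocycle $h(y,t)$. We have $h(Sy,\beta t)=2h(y,t)$. The increments of $h$ inside a tile depend only on its label, and the increment across a tile is its weight.

Fix an irrational number $\tau$. To $(x,y)\in\Omega_1\times\Omega_2$ associate the tiling of the plane by the topological discs
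$$\{(u,t):\ t\in J,\ u+\tau h(y,t)\in I\},\qquad I\in x,\ J\in y,$$
each labelled by the labels of $I$ and $J$. These tilings are non periodic and have the FPC. They form the tiling system of a primitive substitution with expansion $\operatorname{diag}(2,\beta)$, and the action is
$$(x,y)+(u,t)=(x+u+\tau h(y,t),\ y+t).$$

Let $\ell$ be the length of $a_\pm$. The vector $(1,0)$ is a return vector, and the words $a_\pm a_\pm$ give the return vectors $(\mp\tau,\ell)$. By (S3), an eigenvalue $(\xi_1,\xi_2)$ satisfies $2^n\xi_1\to0$ and $2^{n+1}\tau\xi_1\to0$ modulo $1$. So $\xi_1$ and $\tau\xi_1$ are both rational, and $\xi_1=0$. Then $\beta^n\ell\xi_2\to0$ modulo $1$, and Pisot's theorem gives $\xi_2=0$. The system is therefore weakly mixing.

Nevertheless, the same formula defines an action on $\Sigma\times\Omega_2$. It is a factor with $E=\RR\times\{0\}$ and $G=\Sigma$. Its quotients $(\RR/2^k\ZZ)\times\Omega_2$, $k\geq0$, have different groups of periods, so they are infinitely many pairwise non-conjugate factors.

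\begin{thebibliography}{BGG}

\bibitem[BGG]{BGG} M. Baake, F. G\"ahler, U. Grimm, \emph{Examples of substitution systems and their factors}, J. Integer Seq. 16 (2013), Article 13.2.14.

\bibitem[Ba]{Ba} M. Barge, \emph{Factors of Pisot tiling spaces and the coincidence rank conjecture}, Bull. Soc. Math. France 143 (2015), 357--381.

\bibitem[Ca]{Ca} C. Cabezas, \emph{Homomorphisms between multidimensional constant-shape substitutions}, arXiv:2106.10504.

\bibitem[Co]{Co} A. Cobham, \emph{On the base-dependence of sets of numbers recognizable by finite automata}, Math. Systems Theory 3 (1969), 186--192.

\bibitem[CD]{CD} M. I. Cortez, F. Durand, \emph{Self-similar tiling systems, topological factors and stretching factors}, arXiv:0712.4334.

\bibitem[CDP]{CDP} M. I. Cortez, F. Durand, S. Petite, \emph{Linearly repetitive Delone systems have a finite number of non periodic Delone system factors}, arXiv:0807.2907.

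\bibitem[Du]{Du} F. Durand, \emph{Linearly recurrent subshifts have a finite number of non-periodic subshift factors}, Ergodic Theory Dynam. Systems 20 (2000), 1061--1078; corrigendum and addendum, 23 (2003), 663--669.

\bibitem[DHS]{DHS} F. Durand, B. Host, C. Skau, \emph{Substitutional dynamical systems, Bratteli diagrams and dimension groups}, Ergodic Theory Dynam. Systems 19 (1999), 953--993.

\bibitem[HRS]{HRS} C. Holton, C. Radin, L. Sadun, \emph{Conjugacies for tiling dynamical systems}, Comm. Math. Phys. 254 (2005), 343--359.

\bibitem[Ke]{Ke} R. Kenyon, \emph{The construction of self-similar tilings}, Geom. Funct. Anal. 6 (1996), 471--488.

\bibitem[Kr]{Kr} T. J. P. Krebs, \emph{A more reasonable proof of Cobham's theorem}, arXiv:1801.06704.

\bibitem[Se]{Se} A. L. Semenov, \emph{Presburgerness of predicates regular in two number systems}, Siberian Math. J. 18 (1977), 289--300.

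\bibitem[So1]{So1} B. Solomyak, \emph{Dynamics of self-similar tilings}, Ergodic Theory Dynam. Systems 17 (1997), 695--738.

\bibitem[So2]{So2} B. Solomyak, \emph{Nonperiodicity implies unique composition for self-similar translationally finite tilings}, Discrete Comput. Geom. 20 (1998), 265--279.

\bibitem[So3]{So3} B. Solomyak, \emph{Pseudo-self-affine tilings in $\RR^d$}, arXiv:math/0510014.

\bibitem[So4]{So4} B. Solomyak, \emph{Eigenfunctions for substitution tiling systems}, arXiv:math/0512602.

\bibitem[Th]{Th} W. Thurston, \emph{Groups, tilings and finite state automata}, AMS Colloquium Lecture Notes, 1989.

\end{thebibliography}

\end{document}
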